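# The ground state energy of relativistic molecules with self-generated magnetic field: a proof by sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Ivrii's asymptotics for the ground state energy of heavy relativistic atoms and molecules with a self-generated magnetic field, with a slightly better remainder. Commutator identities replace microlocal analysis. Neither the existence nor the regularity of a minimizing field is needed.

## 1. Introduction

In atomic units, $N$ electrons and $M$ fixed nuclei are described by

$$\mathsf H_A=\sum_{j\le N}\Big(T_{x_j}-\sum_{m\le M}\frac{Z_m}{|x_j-y_m|}\Big)+\sum_{j<k}\frac1{|x_j-x_k|}$$

on $\bigwedge^NL^2(\mathbb R^3,\mathbb C^2)$, where

$$T=\beta^{-2}\big(\sqrt{1+\beta^2L}-1\big),\qquad L=\big(\sigma\cdot(-i\nabla-A)\big)^2 .$$

We study

$$\mathsf E_N^*=\inf_A\Big(\inf\operatorname{Spec}\mathsf H_A+\alpha^{-1}\int|\nabla\times A|^2\Big).$$

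Let $Z=\sum Z_m$, and let $d$ be the least distance between nuclei ($d=\infty$ if $M=1$). We assume

$$\beta Z_m\le\tfrac2\pi-\epsilon,\quad \alpha Z_m\le\kappa^*\big(\tfrac2\pi-\beta Z_m\big)^{3/2},\quad d\ge Z^{-1},\quad N\asymp Z_1\asymp\dots\asymp Z_M.\tag{1.1}$$

The small constant $\kappa^*$ depends only on $M$ and the constants in $\asymp$. Put $\kappa=\alpha Z$ and $\mathsf a=\min(1,Z^{1/3}d)$. Ivrii's main theorem [I3, Theorem 4.1] states that $\mathsf E_N^*$ is the Thomas–Fermi energy plus a Scott term, with remainder

$$O\big(\mathsf a^{-1/2}Z^{5/3}+\kappa|\log\kappa|^{1/3}\mathsf a^{-1/3}Z^{16/9}+Z^{4/3}R_2\big).\tag{1.2}$$

Here $R_2\ge0$ accounts for the magnetic interaction between different nuclei. Theorem 4.2 below proves this without the logarithm and without $R_2$.

**Remark 1.1.** (i) Since we minimize over gauges, we may replace $\int|\nabla\times A|^2$ by $\|\nabla A\|^2$. By density we take $A\in C_0^\infty$.

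(ii) In all proofs, lengths are measured in units $Z^{-1}$ and energies in units $Z^2$. The charges become $z_m=Z_m/Z$, the repulsion acquires a factor $Z^{-1}$, and $\alpha$ becomes $\kappa$. The rescaled parameters satisfy $\beta\lesssim1$ and $d\ge1$. With $\eta=\min_m(2/\pi-\beta z_m)$ we have $\kappa\le M\kappa^*\eta^{3/2}$.

The relativistic Scott term was derived in [SSS, FSW], and self-generated fields were included in [EFS1, EFS2]. The proof of (1.2) in [I3] adapts Chapters 25 and 27 of [I1] and uses [I2]. It constructs a minimizing field, proves its regularity, and applies propagation of singularities with rough coefficients.

We use none of these results. The local Weyl law comes from the sum rule of Harrell and Stubbe [HS]. As in [St], this gives a differential relation normalized by the leading Weyl asymptotics, but we estimate its remainder instead of discarding it. Eigenfunctions near the Fermi level are controlled by the magnetic Morawetz identity [FV, F], integrated over its center as in interaction Morawetz estimates [CCL]. Screening is removed by the virial theorem along a family of weighted operators, a real-variable relative of Mourre's method [Mo]. The multiscale scheme comes from [IS], and the local choice of gauge from [EFS1, EFS2]. The main quoted results are listed in the Appendix.

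## 2. Local trace asymptotics

### 2.1. Set-up

Let $0<h\lesssim1$ and $0\le\beta\lesssim h$. Put $p=-ih\nabla-A$, $B=\nabla\times A$ and $L=p^2-h\sigma\cdot B$, and let $T$ be the above function of $L$. We write $X^-=\min(X,0)$ and $\{X,Y\}=XY+YX$. The ball of radius $\ell$ is $\mathbb B(x,\ell)$, or $\mathbb B_\ell$ if $x=0$. A density matrix $0\le\gamma\le1$ has density $\rho_\gamma$. Finally, $P(V)=\frac{2^{5/2}}{15\pi^2}V_+^{5/2}$.

Let $\mathcal R=(1+\beta^2tL)^{-1}$, and let $d\mathfrak m=\frac2\pi\sqrt{(1-t)/t}\,dt$, a probability measure on $[0,1]$. Then

$$\tfrac12L=T+\tfrac12\beta^2T^2,\qquad 0\le\beta T\le L^{1/2},\tag{2.1}$$

$$T=\tfrac12\int L\mathcal R\,d\mathfrak m,\qquad[T,X]=\tfrac12\int\mathcal R[L,X]\mathcal R\,d\mathfrak m.\tag{2.2}$$

Given a self-adjoint $K$, let $k\star Y$ have matrix elements $k(\lambda_i,\lambda_n)Y_{in}$ in its spectral representation. Sums include continuous spectrum if there is any. If $g^{[1]}$ is the divided difference of $g$, then

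$$[g(K),G]=g^{[1]}\star[K,G],\qquad\partial_tg(K+tY)|_{t=0}=g^{[1]}\star Y.$$

For $g(\lambda)=(\lambda^-)^2$, compare $g^{[1]}$ with $\frac12(g'(\lambda_i)+g'(\lambda_n))$. For symmetric $X,Y$ this gives the *sum rule*

$$\operatorname{Tr}X(g^{[1]}\star Y)=\operatorname{Tr}\{X,Y\}K^-+\langle\!\langle X,Y\rangle\!\rangle,\qquad\langle\!\langle X,Y\rangle\!\rangle=2\operatorname{Re}\sum_{\lambda_i<0\le\lambda_n}\frac{|\lambda_i|\lambda_n}{\lambda_n-\lambda_i}X_{in}Y_{ni}.\tag{2.3}$$

The form $\langle\!\langle\cdot,\cdot\rangle\!\rangle$ is nonnegative, so the Cauchy–Schwarz inequality applies to it.

### 2.2. Functional analytic arguments

**Proposition 2.1.** *Let $T'$ be built, on $\mathbb R^3$ or on a torus, from a field equal to $A$ near $\operatorname{supp}\psi$. Then*

$$\langle T'\psi u,\psi u\rangle\le\operatorname{Re}\langle Tu,\psi^2u\rangle+\tfrac{h^2}2\int\big\||\nabla\psi|\mathcal Ru\big\|^2d\mathfrak m .$$

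*Moreover,*

$$\|\omega\mathcal Ru\|\le2\|\omega u\|\qquad\text{if }\ h\beta\sqrt t\,|\nabla\omega|\le\omega/2.\tag{2.4}$$

*Proof.* Put $c=\beta^2t$ and $v=\mathcal Ru$, so that $u-v=cLv$. We have

$$\langle L'\mathcal R'\psi u,\psi u\rangle=\min_{v'}\big(\langle L'v',v'\rangle+c^{-1}\|\psi u-v'\|^2\big).$$

Take $v'=\psi v$ and use $\langle L\psi v,\psi v\rangle=\operatorname{Re}\langle Lv,\psi^2v\rangle+h^2\||\nabla\psi|v\|^2$. The same identity for $\omega$, together with $L\ge0$, gives (2.4). ∎

Thus a partition $\sum\psi_k^2=1$ costs $2h^2\omega^2$, where $\omega^2\ge\sum|\nabla\psi_k|^2$ is as in (2.4). On each piece we may subtract the local mean of $A$ and cut $A$ off. By Poincaré's inequality, the new field energy is bounded by a constant times the old local one. For upper bounds we use $T\le L/2$ and $\operatorname{Tr}\psi X^-\psi\le\operatorname{Tr}(\psi X\psi)^-$.

Call the field *weak* if $\operatorname{supp}A\subset\mathbb B_3$ and $b:=\|\nabla A\|\lesssim h^{1/2}$. Let $\mathcal H^k$ have the norm $\|u\|_k=\|(1+L)^{k/2}u\|$. For $Q:L^2\to\mathcal H^k$, the operator and Hilbert–Schmidt norms are $\|Q\|_k$ and $\|Q\|_{k,\rm HS}$. We use three conventions.

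- A *regular* operator of order $k\in\{1,2\}$ is a sum of products of at most $k$ factors $p_j$ and scalar functions bounded in $C^{4-k}$.
- A *rough* operator is a sum of terms $a$, $ap_j$, $p_ja$, with matrix functions satisfying $\|a\|_{L^2}\lesssim b$.
- $E_j$ denotes an operator of norm $O(1)$, and $F_j$ one of Hilbert–Schmidt norm $O(h^{-3/2}b)$, both as maps $\mathcal H^2\to\mathcal H^{-j}$ and as maps $\mathcal H^j\to\mathcal H^{-2}$.

**Proposition 2.2.** *Let the field be weak, on $\mathbb R^3$ or on a torus containing $\mathbb B_3$.*

(i) *$\|u\|_{L^\infty}\lesssim h^{-3/2}\|u\|_2$, and $p_j:\mathcal H^k\to\mathcal H^{k-1}$ is $O(1)$ for $-1\le k\le2$.*

(ii) *Multiplication by $a$ maps $\mathcal H^k\to\mathcal H^{k-2}$, $k=0,1,2$, with Hilbert–Schmidt norm $O(h^{-3/2}\|a\|_{L^2})$.*

(iii) *Let $K=\phi(T-V)\phi$, with $V$ bounded in $C^3$ and $\phi,G$ bounded with all derivatives. For $Y$ regular of order 1 there is $Y'$ regular of order 2 such that*

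$$[K,G]=\tfrac12\phi[L,G]\phi+h^3E_1,\quad[K,Y]=hY'+hF_1+h^2E_1,\quad[K,Y']=h(E_2+F_2).\tag{2.5}$$

*The terms $E_1$ are absent if $\beta=0$.*

*Proof.* The diamagnetic inequality gives $\|u\|_{L^\infty}\lesssim h^{-3/2}\|(p^2+1)u\|^{3/4}\|u\|^{1/4}$. Hence $hB$ is uniformly infinitesimally bounded relative to $p^2$. Commuting the factors gives

$$\sum\|p_jp_ku\|^2\lesssim\|p^2u\|^2+h^2\|Bu\|^2+h\int|B||pu|^2 .$$

The last term is absorbed using $h^{3/2}\|v\|_{L^4}^2\lesssim\|v\|^{1/2}(\|pv\|+\|v\|)^{3/2}$. Duality and interpolation now give (i), and (ii) follows from the $L^\infty$ bound in the same way.

Next, $[L,w]=-ih\sum\{\partial_jw,p_j\}$, and $h^{-1}[L,p_k]$ is rough. Leibniz's rule proves (iii) for $\beta=0$. For $\beta>0$ use (2.2) and the bound $\mathcal R-1=O(h^j):\mathcal H^k\to\mathcal H^{k-j}$, $j=0,1,2$. ∎

For a real vector field $\xi$ and $\mathcal G=\frac12\sum\{\xi_j,p_j\}$, direct computation gives the virial identity

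$$\tfrac ih[\tfrac12p^2,\mathcal G]=\tfrac12\sum p_j(\partial_j\xi_k+\partial_k\xi_j)p_k-\tfrac{h^2}4\Delta\operatorname{div}\xi+\tfrac12\sum\{(B\times\xi)_j,p_j\}.\tag{2.6}$$

**Proposition 2.3.** *Let the field be weak and $H_0=\frac12L-V$, where $|\nabla V|\le C+a$ and $\|a\|_{L^2}\lesssim h^{1/2}$. If $Q$ has finite rank and its range is supported in $\mathbb B_2$, then*

$$\int|Q(y,y)|^2dy\lesssim h^{-3}\big(\|H_0Q\|_{\rm HS}+h\|Q\|_{1,\rm HS}\big)\|Q\|_{1,\rm HS}+h^{-4}\|Q\|_2^2.\tag{2.7}$$

*If $\|Q\|_2\lesssim1$ and $\|H_0Q\|\lesssim\tau$ with $\tau\ge h$, then $\|Q\|_{\rm HS}^2\lesssim\tau h^{-3}$.*

*Proof.* Use (2.6) with $\xi=(x-y)/|x-y|$. On a function $u$, the first two terms give

$$\int\frac{|p_\perp u|^2}{|x-y|}\,dx+2\pi h^2|u(y)|^2,$$

where $p_\perp$ is the part of $p$ orthogonal to $\xi$. The third term is bounded by $\int|B||u||p_\perp u|$. Hardy's inequality gives $\|\mathcal Gu\|\lesssim\|u\|_1$. Therefore

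$$h^2|u(y)|^2\lesssim h^{-1}\|H_0u\|\|u\|_1+\|u\|_1^2+\|(|B|+a)u\|^2 .$$

Take $u=Q(\cdot,y)$, integrate in $y$, and use Proposition 2.2(ii). This proves (2.7). Applied to $QQ^*$, it gives $\|Q\|_{\rm HS}^4\lesssim\tau h^{-3}\|Q\|_{\rm HS}^2+h^{-4}$. ∎

### 2.3. Local theory and rescaling

In this subsection $\psi$ is real, supported in $\mathbb B_1$, and bounded in $C^3$. For $h\asymp1$ both propositions follow from (A.1), so we take $h$ small.

**Proposition 2.4.** *Let the field be weak, and let $V\asymp1$ be bounded in $C^3(\mathbb B_2)$. Every density matrix satisfies*

$$\operatorname{Tr}\psi(T-V)\psi\gamma+h^{-3}\!\int\psi^2P(V)\ge h\big\|\psi^2(\rho_\gamma-h^{-3}P'(V))\big\|_{H^{-1}}-Ch^{-1}.\tag{2.8}$$

*For some $\gamma$ the left side is at most $Ch^{-1}$, even with $T$ replaced by $L/2$.*

*Proof.* In Steps 1–3 we work on a torus. We allow $V=V_1+V_2\asymp1$, where $V_1\asymp1$ is bounded in $C^3$, and $V_2$ is Lipschitz with $\|V_2\|_{H^1}\lesssim h$. In (2.5), $V_2$ contributes only terms $F_j$, with $b$ replaced by $h^{1/2}$. Let $\gamma_0=1(H_0<0)$, and let $\rho_k(\lambda)$ be the density of $(\lambda-H_0)_+^k$. Since $\|\gamma_0\|_2\lesssim1$, we have $\rho_{\gamma_0}\lesssim h^{-3}$.

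*Step 1: if $X$ is symmetric and regular of order 1, then $\langle\!\langle X,X\rangle\!\rangle\lesssim h^{-1}$.*

By Proposition 2.3 and a finite partition, $H_0$ has $O(\tau h^{-3})$ eigenvalues in $[-\tau,0)$ for $\tau\ge h$. So pairs with $\lambda_{ni}:=\lambda_n-\lambda_i\le h$ contribute $O(h\cdot h^{-2})$. For the other pairs, (2.5) gives

$$|X_{ni}|\le h\lambda_{ni}^{-1}|(F_1)_{ni}|+h^2\lambda_{ni}^{-2}|(E_2+F_2)_{ni}|.$$

The coefficient in (2.3) is $O(\min(1,\lambda_{ni}))$. Also

$$\sum_{i,n}(1+\lambda_{ni})^{-2}|(F_j)_{ni}|^2\lesssim h^{-2},\qquad\sum_n(1+\lambda_{ni})^{-2}|(E_2)_{ni}|^2\lesssim1 .$$

These pairs therefore contribute $\lesssim h^{-1}+h^4\sum_i(h+|\lambda_i|)^{-3}\lesssim h^{-1}$.

*Step 2: a relation between $\rho_1$ and $\rho_2$.* Let $w=w_1+w_2$ be bounded, with both parts supported in $\mathbb B_1$ and $w_1$ bounded in $C^3$. We claim that

$$\int w\big(2V\rho_1(0)-\tfrac72\rho_2(0)\big)=O\big(h^{-1}+h^{-2}\|w_2\|_{H^1}\big).\tag{2.9}$$

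Take smooth periodic $G_j$ equal to $x_j$ on $\mathbb B_2$. Put $X_j=\frac12\{w,p_j\}$ and $Y_j=\frac ih[H_0,G_j]$. Since $i[X_j,G_j]=hw$, cyclicity of the trace and (2.3) give

$$3\int w\rho_2(0)=-\sum_j\big(\operatorname{Tr}\{X_j,p_j\}H_0^-+\langle\!\langle X_j,Y_j\rangle\!\rangle\big),$$

where

$$\sum_j\{X_j,p_j\}=2\{w,H_0+V\}+2hw\,\sigma\cdot B+\tfrac12h^2\Delta w.$$

The first term yields the left side of (2.9). The term with $\Delta w$ is within the error; for $w_2$, write $h^2\Delta w_2=ih\sum[p_j,\partial_jw_2]$.

For the spin term, use

$$2i\operatorname{Tr}\sigma_3wB_3H_0^-=\operatorname{Tr}\sigma_2wB_3[H_0^-,\sigma_1]$$

and its cyclic permutations. The matrix elements of $[H_0^-,\sigma_1]$ are dominated by those of $[H_0,\sigma_1]=O(hB)$, and vanish unless one eigenvalue is negative. So the spin term is $O(h^2\|B\gamma_0\|_{\rm HS}^2)=O(1)$.

Step 1 handles $\langle\!\langle X_j,Y_j\rangle\!\rangle$ for $w_1$. For $w_2$, use $\langle\!\langle X,X\rangle\!\rangle\lesssim\|X\gamma_0\|_{\rm HS}^2$ and

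$$\|pw_2\gamma_0\|_{\rm HS}^2=\operatorname{Re}\operatorname{Tr}w_2^2\big(2H_0+2V+h\sigma\cdot B\big)\gamma_0+h^2\!\int|\nabla w_2|^2\rho_{\gamma_0}\lesssim h^{-3}\|w_2\|_{H^1}^2 .$$

This proves (2.9).

*Step 3: integration in the energy.* For $\lambda\ge0$, the operator $(H_0-\lambda)/(1+\lambda)$ satisfies our hypotheses with $h(1+\lambda)^{-1/2}$ in place of $h$. Put

$$I(\lambda)=\int\psi^2V^{5/2}(V+\lambda)^{-7/2}\rho_2(\lambda).$$

We have $\partial_\lambda\rho_2=2\rho_1$. Apply (2.9), defining $w_1$ by replacing $V$ with $V_1$, so that $\|w_2\|_{H^1}\lesssim h$. This gives $I'(\lambda)=O(h^{-1}(1+\lambda)^{-3/2})$. By (A.3), $I(\infty)=\frac47h^{-3}\int\psi^2P(V)$. One more application of (2.9) yields

$$\operatorname{Tr}\psi^2H_0^-=-h^{-3}\int\psi^2P(V)+O(h^{-1}).\tag{2.10}$$

Since $\operatorname{Tr}\psi H_0\psi\gamma_0=\operatorname{Tr}\psi^2H_0^-+\frac{h^2}2\int|\nabla\psi|^2\rho_{\gamma_0}$, the upper bound follows.

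The operator $T-V$ has $O(h^{-3})$ negative eigenvalues, by Proposition 2.2(ii). By (2.1), their normalized eigenfunctions satisfy $\|u\|_2\lesssim1+\beta\|Tu\|_1\lesssim1+h\|u\|_2$. Hence $\beta^2\langle Tu,T\psi^2u\rangle=O(h^2)$. Using these functions as trial states for $\psi H_0\psi$, we obtain

$$\operatorname{Tr}(\psi(T-V)\psi)^-\ge\operatorname{Tr}\psi^2(T-V)^-\ge\operatorname{Tr}\psi^2H_0^--Ch^{-1}.$$

Proposition 2.1 transfers this lower bound to $\mathbb R^3$, at the cost of adding $Ch^2$ to $V$.

*Step 4: the density.* Let $\varphi\in C_0^\infty(\mathbb B_2)$ be real with $\|\varphi\|_{H^1}\lesssim1$. Write $h\varphi=V_2+V_3$, where $V_2$ is the truncation of $h\varphi$ at a small constant height. Sobolev's inequality gives $\int|V_3|^q\lesssim h^6$ for $1\le q\le6$. So $\operatorname{Tr}(h^2T-V_3)^-\ge-C$ by (A.1). Apply Step 3 to $(1-h^2)T-V-V_2$, and use

$$P(V+V_2)=P(V)+h\varphi P'(V)+O(h^2\varphi^2).$$

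Taking the supremum over $\varphi$ gives (2.8). ∎

**Proposition 2.5.** *On $\mathbb B_2$ let $V\le C$ and $|\partial^jV|\le C$ for $1\le|j|\le3$. Let $b^2=\int_{\mathbb B_2}|\nabla A|^2$ be arbitrary. Then*

$$\operatorname{Tr}(\psi(T-V)\psi)^-=-h^{-3}\int\psi^2P(V)+O(h^{-1}+h^{-2}b^2).$$

*If $b^2\lesssim h$, the upper bound is realized by a density matrix with $\|\psi^2(\rho_\gamma-h^{-3}P'(V))\|_{H^{-1}}\lesssim h^{-2}$.*

*Proof.* Call a ball of radius $\ell$ *trivial* if $V\le h^2\ell^{-2}$ on it. Call it *good* if, for some $\zeta\ge\ell$, we have $\zeta^2\le V\le2\zeta^2$ and $\int|\nabla A|^2\le h\zeta$ on it. Both properties pass to sub-balls. Let $\ell(x)$ be the supremum of the radii $\le1/10$ for which the ball about $x$ is trivial or good. Then $\ell$ is 1-Lipschitz and $\ell\gtrsim h$.

Take a quadratic partition subordinate to balls $\mathbb B(x_k,\ell_k/8)$, $\ell_k=\ell(x_k)$, such that the balls $\mathbb B(x_k,\ell_k/2)$ overlap boundedly. Put $\zeta_k^2=h^2\ell_k^{-2}+\sup_{\mathbb B(x_k,\ell_k/2)}V_+$. Rescaling lengths by $\ell_k$ and momenta by $\zeta_k$ replaces $h$ by $h/(\zeta_k\ell_k)$.

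Apply (A.1) and the zero trial state on trivial balls, and Proposition 2.4 on the others. Including localization, the energy error is $O(h^{-1}\sum\zeta_k^3\ell_k+h^{-1}b^2)$. By Cauchy–Schwarz, the density error is $O(h^{-2}(\sum\zeta_k^4\ell_k)^{1/2})$. It remains to show that

$$\sum\zeta_k^3\ell_k\lesssim1+b^2/h .$$

We may assume $\ell_k<1/20$. Then $\mathbb B(x_k,2\ell_k)$ is neither trivial nor good. Let $2\zeta^2$ be the supremum of $V$ on it, so that $\zeta_k\lesssim\zeta\lesssim1$. One of the following cases occurs.

(a) $\zeta\le C_1\ell_k$, with $C_1$ large. These terms sum to $O(\sum\ell_k^3)=O(1)$.

(b) $\int_{\mathbb B(x_k,2\ell_k)}|\nabla A|^2>h\zeta$. Balls of comparable radii overlap boundedly, so $\sum\ell_k1_{\mathbb B(x_k,2\ell_k)}\lesssim1$. These terms sum to $O(b^2/h)$.

(c) $\zeta>C_1\ell_k$, and $V$ oscillates by at least $\zeta^2$. Then on this ball $|\nabla V|\asymp g$ for some $g\gtrsim\zeta^2/\ell_k$, and $|V|\lesssim g\ell_k$. The set $\{|\nabla V|\asymp g,\ |V|\lesssim g\ell\}$ has measure $O(\ell/g)$, because $\nabla V$ is nearly constant on balls of radius $cg$. So each dyadic pair $(g,\ell)$ contributes $\lesssim(g\ell)^{3/2}\ell\cdot g^{-1}\ell^{-2}=(g\ell)^{1/2}$, which is summable. ∎

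## 3. Global trace asymptotics for Coulomb-like potentials

### 3.1. Weighted traces and near-minimizers

Now $h=1$ and $H=T-V$. Let $\mathsf d(x)=\min|x-y_m|$. Define $r\asymp1+\mathsf d$ by $r^{-2}=\sum(1+|x-y_m|^2)^{-1}$. We call $V$ *Coulomb-like* if:

- $V-z_m|x-y_m|^{-1}=O(1)$ on $\mathbb B(y_m,\frac12)$;
- $V\le C/r$ and $|\partial^jV|\lesssim r^{-1-|j|}$ for $1\le|j|\le3$, where $\mathsf d\ge\frac18$;
- $\int P(V)<\infty$.

Write $w\prec\omega$ if $|\partial^jw|\lesssim\omega r^{-|j|}$ for all $j$. A *weight* is a function $0<\omega\lesssim1$ with $\omega\prec\omega$. Put

$$e(\omega)=\int\omega^2\big(\eta^{-3}r^{-7/2}+\eta^{-3/2}|\nabla A|^2\big).$$

Constants in this subsection do not depend on $\eta$.

**Proposition 3.1.** *Let $V$ be Coulomb-like, let $\phi,\omega$ be weights, and let $w\prec\omega^2$. Put $K=\phi H\phi$, and let $\rho$ be the density of $\phi1(K<0)\phi$. Then*

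$$\Big|\operatorname{Tr}wK^-+\int w\phi^2P(V)\Big|+\int\omega^2r^{-2}\rho\lesssim e(\omega\phi).\tag{3.1}$$

*Proof.* Partition space into balls of fixed radius about the nuclei and balls of radii $\ell\asymp r$. On the former use (A.2). On the latter use Proposition 2.5, with $h=\ell^{-1/2}$ and energy unit $\ell^{-1}$. The error on such a ball is $O(\ell^{-1/2}+\int|\nabla A|^2)$. Every weight is equivalent to one satisfying (2.4). Hence, for bounded $c$,

$$\operatorname{Tr}\big(\omega\phi(H-cr^{-2})\phi\omega\big)^-=-\int\omega^2\phi^2P(V)+O(e(\omega\phi)).$$

Proposition 2.1, applied to the eigenfunctions of $K$, gives for large $c$

$$\operatorname{Tr}(\omega K\omega)^-\ge\operatorname{Tr}\omega^2K^-\ge\operatorname{Tr}\big(\omega\phi(H-cr^{-2})\phi\omega\big)^-+\int\omega^2r^{-2}\rho .$$

This proves (3.1) for $w=\omega^2$. In general write $w=(w+C\omega^2)-C\omega^2$. ∎

Put $\mathcal X=\operatorname{Tr}K^-+\int\phi^2P(V)$. For $\phi=1$ we write it as $\mathcal X(V,A)$, and we set

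$$\mathcal X^*(V)=\inf_A\big(\mathcal X(V,A)+\kappa^{-1}\|\nabla A\|^2\big).$$

Fix $\chi\in C_0^\infty(\mathbb B_1)$ equal to 1 on $\mathbb B_{1/2}$. For $1\le\ell\le d/10$ let $\chi_m=\chi((x-y_m)/\ell)$ and $\omega_\ell=r^4(r+\ell)^{-4}$.

**Corollary 3.2 (locality).** *We have*

$$\mathcal X=\sum_m\Big(\operatorname{Tr}\chi_m^2K^-+\int\chi_m^2\phi^2P(V)\Big)+O(e(\omega_\ell\phi)).$$

*If $K'$ has the same $V,\phi,A$ as $K$ near $\operatorname{supp}\chi_m$, up to gauge, then*

$$\operatorname{Tr}\chi_m^2K'^-\le\operatorname{Tr}(\chi_mK'\chi_m)^-\le\operatorname{Tr}\chi_m^2K^-+Ce(\omega_\ell\phi).$$

*Proof.* The first claim is (3.1) with $w=1-\sum\chi_m^2$. For the second, use the trial state $1(K<0)$, Proposition 2.1 and the density bound in (3.1). ∎

**Proposition 3.3.** *Let $1\le R\le d/10$, and let $\mathcal F(A)=\mathcal X(V,A)+O(e(\omega_R))$ for all $A$. If $A$ minimizes $\mathcal F(A)+\kappa^{-1}\|\nabla A\|^2$ up to $R^{-1/2}$, then*

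$$J(\ell):=\int\omega_\ell^2|\nabla A|^2\lesssim\eta^{-3}\kappa\,\ell^{-1/2},\qquad1\le\ell\le R.\tag{3.2}$$

*Proof.* Comparison with $A=0$ and (3.1) give $\|\nabla A\|^2\lesssim\eta^{-3}\kappa$, since $\kappa^*$ is small.

Let $A'\in\dot H^1$ equal $A$ on the balls $\mathbb B(y_m,\ell)$ and be harmonic outside them. Then $\|\nabla A\|^2-\|\nabla A'\|^2=\|\nabla(A-A')\|^2$. Compare $A$ with smooth approximations of $A'$ that agree with $A$ on the balls. By locality,

$$\|\nabla(A-A')\|^2\lesssim\eta^{-3}\kappa\ell^{-1/2}+\kappa^*J(\ell).$$

Sobolev's inequality and the mean value property give $|A'|^2\lesssim J(\ell)/\ell$ on $\{\mathsf d=2\ell\}$. By the maximum principle and interior estimates, $|\nabla A'|^2\lesssim\ell J(\ell)\mathsf d^{-4}$ for $\mathsf d\ge4\ell$. Thus, for $k\ge1$,

$$J(k\ell)\le C(k^{-1}+\kappa^*)J(\ell)+C\eta^{-3}\kappa\ell^{-1/2}.$$

Choose $k$, and then $\kappa^*$, so that $C(k^{-1}+\kappa^*)\le\frac12k^{-1/2}$, and iterate. ∎

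From now on constants may depend on $\epsilon$.

### 3.2. An estimate of the current

The virial theorem will produce terms linear in $B$. We estimate them on one rescaled ball, with $h$ small and $\beta\lesssim h$.

Let $K_l=\phi(T-V_l)\phi$, $l=0,1$. On $\mathbb B_3$ assume that $\phi\asymp1$, that $\phi,V_l$ are bounded with all derivatives, and that $b^2=\int_{\mathbb B_3}|\nabla A|^2\lesssim h$. Globally assume only that $\phi^{\pm1}$, the number of negative eigenvalues and their moduli are $O(h^{-C})$. Let

$$\|K_1-K_0\|+\|V_1-V_0\|_{C^3(\mathbb B_3)}\le\nu\lesssim1.$$

The spaces $\mathcal H^k$ refer to a weak field equal to $A$ on $\mathbb B_2$, up to gauge.

**Proposition 3.4.** *For $X$ supported in $\mathbb B_1$ put $\mathcal I(X)=\operatorname{Tr}\phi X\phi(K_1^--K_0^-)$. The following hold modulo $O(h^\infty)$.*

(i) *Let $X:\mathcal H^3\to\mathcal H^{-3}$ be the sum of an operator of norm $O(1)$ and one of Hilbert–Schmidt norm $O(h^{-3/2})$. Then $|\mathcal I(X)|\lesssim h^{-3}\nu^{9/10}$. If $V_l\le-c$ on $\mathbb B_3$, then $\mathcal I(X)=0$.*

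(ii) *Let $X=\{a,p_j\}$ with $a$ scalar and $\|a\|_{L^2}\lesssim b$, or let $X=\sigma_jF$ with $F$ scalar and rough. Then*

$$|\mathcal I(X)|\lesssim(h^{-1}b+h^{-2}b^2)\,\Lambda(\nu/h),\qquad\Lambda(t)=\min(t^{9/10},t^{1/10}).$$

*Proof. Step 1: negligible terms.* By (2.4) with an exponential weight, $\mathcal R$ is $O(e^{-c/(h\beta\sqrt t)})$ between cutoffs with separated supports. It is also smoothing there, because $\beta^2tL\mathcal Ru=-\mathcal Ru$ where $u=0$. So, next to a cutoff in $\mathbb B_2$, we may localize the argument of $T$ or $\mathcal R$ and use the weak field. All traces involve $O(h^{-C})$ eigenfunctions, so the resulting errors are $O(h^\infty)$. We omit them.

Next let $K_lv=\lambda v$, with $V_l+\lambda\phi^{-2}\le-c$ on $\mathbb B_3$. Put $u=\phi v$ and $\omega=e^{\varepsilon(3-|x|)_+/h}$. Proposition 2.1 with $\psi=\omega-1$ gives $c\|\psi u\|^2\le2\varepsilon^2\|\omega u\|^2$. For small $\varepsilon$, $u$ is therefore exponentially small on $\mathbb B_2$, and by the bootstrap in Step 2 also locally in $\mathcal H^3$. This proves the last claim of (i), and lets us discard eigenvalues below $-C$.

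*Step 2: approximate eigenfunctions.* Fix $0<\tau\lesssim1$ and a ball $\Omega\subset\mathbb B_2$. Let $\psi$ range over cutoffs in $\Omega$. Say that $Q$ has *depth* 0 if $\|\psi Q\|\lesssim1$ and $\|Q\|=O(h^{-C})$. Say that it has depth $j+1$ if in addition, for some $l$,

$$K_lQ=\tau\sum w_iQ_i\quad\text{on }\Omega,$$

with finitely many $Q_i$ of depth $j$ and $w_i$ bounded in $C^3$.

Depth $j\le3$ implies $\|\psi Q\|_j\lesssim1$. Indeed, let $u=\phi Qv$. By induction $u$ and $Tu=V_lu+\phi^{-1}K_lQv$ are locally in $\mathcal H^{j-1}$. By (2.1), $Lu=(2+\beta^2T)Tu$ is then locally in $\mathcal H^{j-2}$.

Now let $Q$ have every depth, all operators involved having rank $O(h^{-C})$. Put $\bar\tau=\max(\tau,h)$. The same equations give $\|(\frac12L-V_l)\psi\phi Q\|\lesssim\bar\tau$. So Proposition 2.3 bounds the local Hilbert–Schmidt norms of $Q$ and all the $Q_i$. Repeat the bootstrap in these norms and apply (2.7). We obtain

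$$\|\psi Q\|_{3,\rm HS}^2\lesssim\bar\tau h^{-3},\qquad|\operatorname{Tr}a\psi Q|\lesssim\bar\tau h^{-3}\|a\|_{L^2}.\tag{3.3}$$

Suppose that $Q\psi$ and $Q^*\psi$ have every depth, and that the same holds for all the $Q_i$ that arise. By the regularity just proved, $Q\psi p_j$ and $Q^*\psi p_j$ have every depth too. Hence

$$|\operatorname{Tr}FQ|\lesssim\bar\tau h^{-3}b\quad\text{for rough $F$ supported in $\Omega$}.\tag{3.4}$$

*Step 3: decomposition in energy.* Put $\delta=\min(1,\nu/\tau)$. For a symbol $f$ of order $-j$ on $\mathbb R$, let $\Phi_j$ denote $f(K_l/\tau)$ or, if $\nu<\tau$, the operator $\delta^{-1}(f(K_1/\tau)-f(K_0/\tau))$. It is bounded, because $\widehat{f'}\in L^1$. It has depth $j$ on $\mathbb B_2$, as one sees by multiplying by $K_l$, respectively $K_0$.

If $f\in C_0^\infty(-\infty,0)$ we write $\Phi$. Such an operator is a sum of products of two others of its kind. So $\psi\Phi\psi:\mathcal H^{-3}\to\mathcal H^3$ has norm $O(1)$ and trace norm $O(h^{-3})$.

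Choose $g\in C_0^\infty(-\infty,0)$ with $\sum_\tau\tau^2g(\lambda/\tau)=\frac12(\lambda^-)^2$, the sum being over dyadic $\tau$. Then

$$K_l^-=\sum_\tau\tau g'(K_l/\tau).$$

Let $\mathcal I_\tau$ be the corresponding terms of $\mathcal I$. Only $\tau\lesssim1$ matters. In case (i), $|\mathcal I_\tau|\lesssim\tau\delta h^{-3}$, and summation proves the claim.

In case (ii) it suffices to prove

$$|\mathcal I_\tau|\lesssim\delta\min(1,\tau/h)\,(h^{-1}b+h^{-2}b^2).\tag{3.5}$$

For $\tau\le h$ this is (3.4). Assume now $\tau\ge h$, and take $\star$ relative to $K_l/\tau$.

*Step 4: $X=\{a,p_j\}$.* Define the smooth kernels

$$k_1=g^{[1]},\qquad k_2=\frac{k_1-\frac12(g'(\lambda)+g'(\lambda'))}{\lambda-\lambda'},\qquad k_3=\frac{k_2}{\lambda-\lambda'}.$$

They vanish unless one variable lies in $\operatorname{supp}g$. In the other variable they are symbols of orders $-1,-1,-2$. Expand in a Fourier series in the compact variable. Then $k_n\star W$ is a rapidly convergent sum of terms $\Phi W\Phi_j$ and $\Phi_jW\Phi$, with $j=1,1,2$ respectively. Its difference between $l=1$ and $l=0$ is $\delta$ times such a sum.

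Let $G\in C_0^\infty(\mathbb B_2)$ equal $x_j$ near $\overline{\mathbb B}_1$, and put $Y=\frac i{2h}\phi[L,G]\phi$. Then $\{a,Y\}=\phi X\phi$. Since $a$ and $G$ commute, $\operatorname{Tr}a[g(K_l/\tau),G]=0$. Inserting the three formulas (2.5) gives

$$\tfrac\tau2\operatorname{Tr}\{a,Y\}g'(K_l/\tau)=-\operatorname{Tr}a\Big(\tau h^2k_1\star E_1+k_2\star(hF_1+h^2E_1)+\frac{h^2}\tau k_3\star(E_2+F_2)\Big).$$

Proposition 2.2(ii) gives $|\operatorname{Tr}a\Phi F_j\Phi_j|\lesssim h^{-3}b^2$. The operator $\Phi E_j\Phi_j$ has every depth, so (3.3) gives $|\operatorname{Tr}a\Phi E_j\Phi_j|\lesssim\tau h^{-3}b$. The reversed products are handled by taking adjoints. Among the $E_j,F_j$ only $E_2$ depends on $l$, and it changes by $O(\nu)=O(\delta)$. This proves (3.5).

*Step 5: $X=\sigma_3F$* (the other $\sigma_j$ are alike). Absorb $\phi$ into $F$. Let $G\in C_0^\infty(\mathbb B_2)$ equal 1 on $\mathbb B_{7/4}$, and let $f=g'$. Then

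$$2i\tau\operatorname{Tr}\sigma_3Ff(K_l/\tau)=h\operatorname{Tr}\sigma_2F\big(f^{[1]}\star(F'+E)\big),$$

where $hF'=G[K_l,\sigma_1]$ and $hE=[K_l,G]\sigma_1$ do not depend on $l$.

By (2.2) and Proposition 2.2(ii), $F'$ has Hilbert–Schmidt norm $O(h^{-3/2}b)$ as a map $L^2\to\mathcal H^{-2}$ and $\mathcal H^2\to L^2$. It contributes $O(\delta h^{-2}b^2)$.

The operator $E$ has first order and vanishes near $\Omega=\mathbb B_{3/2}$. The expansion in Step 4 gives $\|[\psi,\Phi]\|\lesssim h/\tau$. Hence $Q_f=\frac\tau hf^{[1]}\star E$ satisfies $\|\psi Q_f\psi\|\lesssim1$, for every $f\in C_0^\infty(-\infty,0)$. The identity $\lambda f^{[1]}=(\lambda f)^{[1]}-f(\lambda')$ shows that $K_lQ_f=\tau Q_{\lambda f}$ on $\Omega$, and likewise for the adjoints. So (3.4) applies to $Q_f$ and, when $\nu<\tau$, to $\delta^{-1}$ times its difference in $l$. Thus $E$ contributes $O(\delta h^2\tau^{-1}\cdot\tau h^{-3}b)$, which proves (3.5). ∎

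### 3.3. Trace estimates

**Proposition 3.5.** *Let $R$ be large, and let $V_l=z|x|^{-1}+U_l$, $l=0,1$, where $z$ is one of the $z_m$. Assume*

$$|\partial^jU_l|\lesssim R^{-1}|x|^{-|j|}\quad\text{for all }j.\tag{3.6}$$

*Let $U_l=-1/R$ and $A=0$ for $|x|\ge4R$, and let $A$ satisfy (3.2). Then*

$$|\mathcal X(V_1,A)-\mathcal X(V_0,A)|\lesssim R^{-1/2}+\kappa R^{-1/3}.$$

*Proof.* Put $\ell_0=R^{1/4}$ and $\omega=\omega_{\ell_0}$. By the density bound in (3.1), changing the potential by $O(1/R)$ on $\mathbb B_{2\ell_0}$ changes $\mathcal X$ by $O(\ell_0^2/R)$. So we may assume $U_0=U_1$ on $\mathbb B_{\ell_0}$. Applying (3.1) to $V_l+\frac1{2R}$ shows that there are $O(R^{3/2})$ negative eigenvalues.

*Step 1: a family of weights.* Choose $0\le\theta\prec\omega^2$, supported in $\frac12R^{1/8}\le|x|\le16R$. Require $\theta\asymp\omega^2$ for $R^{1/8}\le|x|\le\ell_0$, and $\theta=1$ for $\ell_0\le|x|\le8R$. For $0\le s\le R$ set

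$$q=z\theta/|x|,\qquad\Gamma=1+sq,\qquad\phi=\Gamma^{-1/2},\qquad K=\phi(T-V)\phi .$$

Then $\Gamma\asymp1+s\omega^2/r$, and $\phi$ is a weight uniformly in $s$. Since $\omega^2\phi^2\lesssim\min(1,r/s)$, (3.2) gives

$$e(\omega\phi)\lesssim(1+s)^{-1/2}.\tag{3.7}$$

Let $|_0^1$ denote the difference between $V=V_1$ and $V=V_0$. By locality, $\mathcal X|_0^1=O(R^{-1/2})$ at $s=R$. It remains to integrate $\partial_s\mathcal X|_0^1$.

*Step 2: the virial theorem.* Take $\xi=\theta x$ in the definition of $\mathcal G$, and put

$$X=i[T,\mathcal G]-\{\theta,T\},\qquad U'=2U+x\cdot\nabla U,\qquad w=\theta(2+x\cdot\nabla\log\Gamma).$$

Let $Kv=\lambda v$, $\|v\|=1$, and $u=\phi v$. Then $(T-V-\lambda\Gamma)u=0$. The commutator of $T-V-\lambda\Gamma$ with $\mathcal G$, and its anticommutator with $\theta$, have zero expectation in $u$. Thus

$$\langle(X+q+\theta U'+\lambda\Gamma w)u,u\rangle=0.$$

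Also $\partial_s\lambda=-\lambda\langle qu,u\rangle$. Summing over negative eigenvalues gives

$$\partial_s\operatorname{Tr}K^-=\operatorname{Tr}\phi X\phi K^-+\operatorname{Tr}\phi^2\theta U'K^-+\operatorname{Tr}w(K^-)^2.\tag{3.8}$$

Integration by parts gives the classical counterpart

$$-\partial_s\!\int\phi^2P(V)=\int\phi^4\big(-\theta U'+\tfrac47wV-\tfrac27(x\cdot\nabla\theta)V\big)P(V).\tag{3.9}$$

The term with $\nabla\theta$ is the same for $V_0$ and $V_1$. By (3.1), the $U'$ terms of (3.8) and (3.9) agree up to $O(e(\omega\phi)/R)$.

For the terms with $w$, differentiate along $V_t=V_0+t(U_1-U_0)$. With $W=\phi^2(U_1-U_0)$, the sum rule gives

$$\partial_t\operatorname{Tr}w(K^-)^2=-2\operatorname{Tr}wWK^--\langle\!\langle w,W\rangle\!\rangle.$$

By (3.1), the first term equals $\partial_t\int\frac47w\phi^4V_tP(V_t)+O(e(\omega\phi)/R)$. For the second, Proposition 2.1 and (3.1) give

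$$\langle\!\langle w,w\rangle\!\rangle\le\sum_{\lambda_i<0\le\lambda_n}(\lambda_n-\lambda_i)|w_{in}|^2=\sum_{\lambda_i<0}\langle(K-\lambda_i)wv_i,wv_i\rangle\lesssim e(\omega\phi).$$

The same bound holds for $RW\prec\omega^2$. Consequently

$$\partial_s\mathcal X\big|_0^1=\operatorname{Tr}\phi X\phi K^-\big|_0^1+O\big(R^{-1}(1+s)^{-1/2}\big),$$

and the last term integrates to $O(R^{-1/2})$.

*Step 3: the operator $X$.* By (2.6), $X=X_1+X_2+X_3$, with the following parts.

- $X_1$ is a scalar second order expression in $p$, vanishing where $\theta$ is locally constant.
- $X_2=\frac12\sum\{\theta(B\times x)_j,p_j\}+\theta\sigma\cdot(B+\frac12x\cdot\nabla B)$.
- $X_3$ is the difference between $X$ and the same expression with $L/2$ in place of $T$.

Cover $\operatorname{supp}\theta$ by balls of radii $\ell\asymp|x|$, with $O(1)$ balls per dyadic scale. Split $X_1$ by a partition of unity. Split $X_2$ and $X_3$, which are linear in $\theta$, by partitioning $\theta$.

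Rescale a ball, and multiply $K$ by $\ell\Gamma$, with $\Gamma$ and $\omega$ now evaluated at its center. Proposition 3.4 applies with

$$h=\ell^{-1/2}\lesssim R^{-1/16},\qquad b^2\lesssim\kappa h,\qquad\nu=C\ell\Gamma/R.$$

The ball contributes $\omega^2(\ell\Gamma)^{-2}\mathcal I$. The bounds on $\mathcal I$ grow at most like $\Gamma^{9/10}$, and

$$\int_0^R\omega^2(\ell\Gamma)^{-2}\Gamma^{9/10}ds\lesssim\ell^{-1}.$$

For $X_1$ use part (i). The region $|x|\ge8R$ is negligible, and the rest gives

$$\sum_{\ell\lesssim\ell_0}\ell^{1/2}(\ell/R)^{9/10}\lesssim R^{-1/2}.$$

By (2.1), (2.2) and $\mathcal R-1=O(h^2):\mathcal H^3\to\mathcal H^1$, the rescaled $X_3$ is $h^2$ times an operator as in part (i). It gives

$$\sum_{\ell\lesssim R}\ell^{-1/2}(\ell/R)^{9/10}\lesssim R^{-1/2}.$$

Part (ii) applies to $X_2$, since $h\partial_jB=i[p_j,B]$. It gives

$$\sum_\ell(\ell^{-3/4}+\kappa\ell^{-1/2})\Lambda(\ell^{3/2}/R)\lesssim R^{-1/2}+\kappa R^{-1/3}.\qquad∎$$

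We use the Scott function of [I3, (3.15)]. With $\chi_\ell=\chi(x/\ell)$, it is defined by

$$2z^2S(z\kappa,z\beta)=\lim_{\ell\to\infty}\inf_A\Big(\operatorname{Tr}\big(\chi_\ell(T-\tfrac z{|x|})\chi_\ell\big)^-+\int\chi_\ell^2P(\tfrac z{|x|})+\kappa^{-1}\|\nabla A\|^2\Big).\tag{3.10}$$

The dependence on $z$ is dictated by scaling.

**Theorem 3.6** (cf. [I3, Theorems 3.12 and 3.13]). *The limit (3.10) exists. Let $V$ be Coulomb-like and $1\lesssim R\le d/10$. Suppose that $U_m=V(y_m+\cdot)-z_m|x|^{-1}$ satisfies (3.6) on $\mathbb B_{4R}$. Then*

$$\mathcal X^*(V)=\sum_m2z_m^2S(z_m\kappa,z_m\beta)+O(R^{-1/2}+\kappa R^{-1/3}).$$

*Up to $O(R^{-1/2})$, the infimum is attained by a field supported in $\{\mathsf d\le4R\}$ and satisfying (3.2).*

*Proof.* Put $V_m^0=z_m|x|^{-1}-(1-\chi_{4R})/R$ and $V_m=V_m^0+\chi_{4R}U_m$. For $\ell\le R$, the first two terms in (3.10) equal $\mathcal X(V_m^0,A)+O(e(\omega_\ell))$ by locality. Proposition 3.3 applies to both functionals. So the infimum in (3.10) is $\mathcal X^*(V_m^0)+O(\ell^{-1/2})$. Since $R\ge\ell$ is arbitrary, the limit exists and equals $\mathcal X^*(V_m^0)+O(R^{-1/2})$.

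For bounded $R$ the remaining claims follow from (3.1), with $A=0$. Otherwise let $A$ be a near-minimizer for $V$. In coordinates centered at $y_m$, put $A_m=\chi_{4R}(A-\bar A_m)$, where $\bar A_m$ is the mean of $A$ over $2R\le|x|\le4R$. By Poincaré's inequality, $A_m$ satisfies (3.2), and

$$\sum\|\nabla A_m\|^2\le\|\nabla A\|^2+C\kappa R^{-1/2}.$$

By locality, $\mathcal X(V,A)$, $\mathcal X(V,\sum A_m)$ and $\sum\mathcal X(V_m,A_m)$ agree up to $O(R^{-1/2})$. This proves the last claim. Proposition 3.5 replaces $V_m$ by $V_m^0$ and gives the lower bound.

For the upper bound, cut off near-minimizers for the $V_m^0$ in the same way, and apply the same comparison to their sum. ∎

## 4. Main result

### 4.1. The Thomas–Fermi potential

Let $V$, $\rho^{\rm TF}$, $\mu$ and $\mathsf D$ be as in (A.4). Put $\zeta^2=\min(\mathsf d^{-1},Z^2\mathsf d^{-4})$ and $R=c\min(d,Z^{2/3})$, with $c>0$ small.

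**Proposition 4.1.** *On each ball $\mathbb B(x,\mathsf d(x)/4)$, either $V\le0$ or $|\partial^jV|\lesssim\zeta^2\mathsf d^{-|j|}$ for $|j|\le3$. Moreover $V\asymp1/\mathsf d$ for $\mathsf d\le5R$, and Theorem 3.6 applies to $V$.*

*Proof.* Away from the nuclei, $\Delta V=4\pi Z^{-1}P'(V)$. Comparison with the supersolution $CZ^2\sum|x-y_m|^{-4}$ gives $V\lesssim\zeta^2$. On $\{\mathsf d\ge\ell\}$, the subharmonic function $V+\mu$ is therefore at most $(\mu+CZ^2\ell^{-4})\sum\ell|x-y_m|^{-1}$. Taking $\ell=\mathsf d(x)/2M$ gives

$$V\le CZ^2\mathsf d^{-4}-\mu/2.$$

If $V>0$ somewhere on $\mathbb B(x,\mathsf d(x)/2)$, it follows that $\mu$ and $|V|$ are $O(\zeta^2)$ there. Schauder estimates then give the derivative bounds. Otherwise $V+\mu$ is harmonic and $O(1/\mathsf d)$ on that ball. So $V$ is Coulomb-like.

From $\rho^{\rm TF}\lesssim(\mathsf d^{-1}-\mu)_+^{3/2}$ and $\int\rho^{\rm TF}\asymp Z$ we get $\mu+Z^{-1}\rho^{\rm TF}*|x|^{-1}\lesssim Z^{-2/3}$. Hence $|U_m|\le Cc/R$ on $\mathbb B_{5R}$, and $V\asymp1/\mathsf d$ there. Interior estimates for $\Delta U_m=4\pi Z^{-1}P'(V)$ give (3.6). ∎

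### 4.2. Asymptotics of the ground state energy

**Theorem 4.2** (cf. [I3, Theorem 4.1]). *Assume (1.1). In the original units, with $\mathsf a=\min(1,Z^{1/3}d)$,*

$$\mathsf E_N^*=\mathcal E_N^{\rm TF}+\sum_m2Z_m^2S(\alpha Z_m,\beta Z_m)+O\big(\mathsf a^{-1/2}Z^{5/3}+\alpha\,\mathsf a^{-1/3}Z^{25/9}\big).$$

*Proof.* We may take $Z$ large. Since $R\asymp\mathsf aZ^{2/3}$, Theorem 3.6 reduces the claim to the rescaled estimate

$$\mathsf E_N^*=\mathcal E_N^{\rm TF}+\mathcal X^*(V)+O(R^{-1/2}).$$

*Estimate from below.* For a density matrix $\gamma$ put $\mathcal E=\operatorname{Tr}H\gamma+\kappa^{-1}\|\nabla A\|^2$. Then

$$\int\min(\rho_\gamma^{5/3},\rho_\gamma^{4/3})\lesssim\operatorname{Tr}T\gamma+\|\nabla A\|^2\lesssim\mathcal E+CZ^{1/3}.\tag{4.1}$$

The first inequality is (A.1) for a small multiple of $\min(\rho_\gamma^{2/3},\rho_\gamma^{1/3})$. The second is (3.1) for $V/(1-\eta/4)$, together with $\int P(V)\lesssim Z^{1/3}$.

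Let $\gamma$ be the one-particle density matrix of a normalized $\Psi$. By Cauchy–Schwarz and (4.1), $Z^{-1}\int\rho_\gamma^{4/3}\lesssim Z^{-2/3}(\mathcal E+CZ^{1/3})$. Hence (A.5) gives

$$\langle\mathsf H_A\Psi,\Psi\rangle+\kappa^{-1}\|\nabla A\|^2\ge(1-CZ^{-2/3})\mathcal E-\mu N-\mathsf D(\rho^{\rm TF})-CZ^{-1/3}.$$

Here $\mathcal E\ge\mathcal X^*(V)-\int P(V)$, and this lower bound is $O(Z^{1/3})$. Since $Z^{-1/3}\le R^{-1/2}$, the estimate from below follows from (A.4).

*Estimate from above.* Take $A$ from Theorem 3.6. Choose a partition $\psi_0^2+\sum_{k\ge1}\psi_k^2=1$, where $\psi_0=\sum\chi_m$ at radius $R$, and each other $\psi_k$ lives on a ball of radius $\ell\asymp\mathsf d$.

For $|t|\le\frac12$, let $\gamma_k$ be the trial state of Proposition 2.5 for $(1+t)V$, with $h=(\zeta\ell)^{-1}$. Put $\gamma_k=0$ if $V\le0$ on the ball or if $\ell\ge Z$. The Thomas–Fermi mass of the latter region is $O(1)$. Set

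$$\gamma_t=\psi_01(H<0)\psi_0+\sum\psi_k\gamma_k\psi_k,\qquad\rho_t=\big(\psi_0^2+(1+t)^{3/2}(1-\psi_0^2)\big)\rho^{\rm TF}.$$

The terms linear in $t$ cancel in the energy of the $k$-th piece. That energy is therefore at most $-\int\psi_k^2P(V)+C(\zeta^3\ell+t^2\zeta^5\ell^3)$. Together with Propositions 2.1 and 3.1, this gives

$$\operatorname{Tr}H\gamma_t\le\operatorname{Tr}H^-+C(R^{-1/2}+t^2Z^{1/3}).\tag{4.2}$$

Partition $\psi_0^2$ further into balls of fixed radius about the nuclei and balls of radii $\ell\asymp\mathsf d$. On the latter, Propositions 2.1 and 3.1 with $\omega=\omega_\ell$ show that $1(H<0)$ makes the left side of (2.8) at most $Ch^{-1}$.

Thus on every ball away from the nuclei, the piece of $\rho_{\gamma_t}-\rho_t$ has rescaled $H^{-1}$ norm $O(h^{-2})$. Its integral is $O(\zeta^2\ell^2)$, and its $\dot H^{-1}$ norm is $O(\zeta^2\ell^{3/2})$. The pieces at the nuclei have mass $O(1)$ by (3.1), hence $L^{6/5}$ norm $O(Z^{1/6})$ by (4.1). Summing over dyadic scales gives

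$$\operatorname{Tr}\gamma_t=\int\rho_t+O(Z^{2/3}),\qquad\mathsf D(\rho_{\gamma_t}-\rho^{\rm TF})\lesssim Z^{-1/3}+t^2Z^{1/3}.\tag{4.3}$$

Since $c$ is small, $\int(1-\psi_0^2)\rho^{\rm TF}\gtrsim Z$. Take $t=\pm C_1Z^{-1/3}$ with $C_1$ large. Some convex combination $\gamma$ of these two states has trace $\int\rho^{\rm TF}\le N$. By (A.6),

$$\inf\operatorname{Spec}\mathsf H_A\le\operatorname{Tr}H\gamma-\mu N-\mathsf D(\rho^{\rm TF})+\mathsf D(\rho_\gamma-\rho^{\rm TF}).$$

Adding the field energy and using (4.2) and (4.3) completes the proof. ∎

**Remark 4.3.** (i) The proof also applies to $L=(-i\nabla-A)^2$, with the spin terms deleted.

(ii) We do not treat the Dirac–Schwinger refinement for smaller $\alpha$ [I3, Theorem 4.3], or the applications to excess charge and ionization energy.

## Appendix. Quoted results

**(A.1)** [EFS2, Theorem 2.2], rescaled:

$$\operatorname{Tr}(T-W)^-\ge-Ch^{-3}\int(W_+^{5/2}+\beta^3W_+^4)-C\Big(h^{-2}\!\int B^2\Big)^{3/4}\Big(\int W_+^4\Big)^{1/4}.$$

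**(A.2)** A special case of [EFS2, Theorem 2.3], rescaled. Let $h=1$, $z\asymp1$ and $\beta z\le2/\pi-\eta$. Let $W$ be bounded, and let $|\psi|\le1$ be supported in a fixed ball. Then

$$\operatorname{Tr}\big(\psi(T-z|x|^{-1}-W)\psi\big)^-\ge-C\Big(\eta^{-3}+\eta^{-3/2}\int B^2\Big).$$

**(A.3)** The leading local Weyl law. For fixed $h$, smooth $A$ and bounded $V$ on a torus, the density of $\lambda^{-7/2}(\lambda-\frac12L+V)_+^2$ converges weakly to $\frac47h^{-3}P(1)$ as $\lambda\to\infty$.

**(A.4)** Thomas–Fermi theory [LS], in the units of Remark 1.1. Let $\mathsf D(\rho)=\frac1{2Z}\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$. There are $\rho^{\rm TF}$ of mass $\min(N,Z)$ and $\mu\ge0$, with $\mu=0$ if $N\ge Z$, such that

$$V=\sum z_m|x-y_m|^{-1}-Z^{-1}\rho^{\rm TF}*|x|^{-1}-\mu\ge-\mu,\qquad\rho^{\rm TF}=P'(V),$$

$$\mathcal E_N^{\rm TF}=-\int P(V)-\mu N-\mathsf D(\rho^{\rm TF}).$$

**(A.5)** [LO]. The repulsion energy of a state with density $\rho$ is at least $\mathsf D(\rho)-1.68\,Z^{-1}\int\rho^{4/3}$.

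**(A.6)** [L]. If $0\le\gamma\le1$ and $\operatorname{Tr}\gamma=N$, then

$$\inf\operatorname{Spec}\mathsf H_A\le\operatorname{Tr}\Big(T-\sum z_m|x-y_m|^{-1}\Big)\gamma+\mathsf D(\rho_\gamma).$$

This extends to $\operatorname{Tr}\gamma\le N$ by spreading the missing mass far away.
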